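# Subgroup problems in nilpotent groups of unbounded class and rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide subgroup conjugacy, intersect cosets, and compute normalizers, isolators and torsion subgroups in deterministic polynomial time, with no bound on nilpotency class, rank or torsion. The group is given as a section of $\mathrm{UT}(n,\mathbb Z)$, as every finitely generated nilpotent group can be. The time is polynomial in $n$ and quasilinear in the bit length of the entries. For fixed class and rank, this lowers the known quartic bound for inputs in Mal'cev coordinates to a quasilinear one. We also bound the degree of the conjugator length function by a polynomial in the Hirsch length.

**Contents.** 1 Introduction · 2 Background · 3 Algorithmic problems

## 1 Introduction

Macdonald, Miasnikov and Ovchinnikov [MMO17] studied five problems in a finitely generated nilpotent group $G$: subgroup conjugacy, normalizers, coset intersection, the torsion subgroup, and isolators. Building on [MMNV22] and [MW17], they solved each in $\mathrm{TC}^0$, and in logarithmic space and quasilinear time. For $k$ compressed words of size $M$ they obtained time $O(kM^3)$. All these bounds require both the class $c$ and the number $r$ of generators to be fixed.

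We remove both restrictions and lower the exponent of $M$ to one. Our input is a group $G=P/N$ with $N\trianglelefteq P\le \mathrm{UT}(n,\mathbb Z)$. Suppose that $G$ and the given subgroups and elements are specified by $k$ matrices with $M$-bit entries. We solve all five problems deterministically in
$$\text{time } k\,n^{O(1)}\,\widetilde O(M)\quad\text{and space } n^{O(1)}M, \tag{1}$$
where $\widetilde O(M)=M\log^{O(1)}M$ and the constants are absolute (Theorems 12, 13, 15 and 16). The dependence of the time on $k$ and $M$ is optimal up to logarithms. There are three consequences (Corollaries 17 and 18).

- For arbitrary presentations of fixed class, the problems take polynomial time with the rank unbounded. If the rank is also fixed, $O(kM^3)$ becomes $k\,\widetilde O(M)$ for Mal'cev coordinates and $k\,\widetilde O(M^2)$ for straight-line programs.
- For nilpotent presentations of any rank and any class $c$, the problems take polynomial time provided $G$ has no element of prime order at most $c$. This covers torsion-free groups and $p$-groups of class less than $p$.
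- The conjugator length function of a nilpotent group of Hirsch length $h$ has degree at most $h^{O(1)}$. The previous general bound was $2^m(6mc^2)^{m^2}$ for a Mal'cev basis of length $m$ ([MMNV22]; see [BRS26]).

Descending a central series to find normalizers and intersections is a classical method. See Sims [Sim94] and Lo [Lo98], and Luks [Luk92] for finite matrix groups. The obstacle over $\mathbb Z$ is that each step may multiply the bit length of the data. We keep every intermediate subgroup and coset in a canonical form, and bound that form directly in terms of the input. The main estimate (Theorem 10) says that two vectors in one orbit of a unipotent group are related by a matrix whose entries are at most singly exponential in the input size. Its proof uses the Thue–Siegel method of auxiliary polynomials.

We also borrow two constructions. Our matrix norm is a version of Guivarc'h's [Gui73]. Our passage from nilpotent presentations to matrices applies the affine representation of a graded Lie algebra (cf. [Sch74]) to a graded cover. Related covers are used for a different purpose in [IS26].

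We make no claim about circuit depth for unbounded $n$, where coset intersection already includes linear systems modulo $2$. Also, although torsion is unrestricted in (1), we do not obtain polynomial time for nilpotent presentations that have both unbounded class and torsion at small primes. That case includes the word problem for power-commutator presentations of finite $2$-groups, for which we know no polynomial bound.

**Problem 1.** Can the five problems be solved in polynomial time for every consistent nilpotent presentation?

## 2 Background

We fix notation (§2.1) and a cost model (§2.2), bound the canonical generators of a subgroup (§2.3), construct two subroutines (§2.4), and convert presentations to matrices (§2.5).

### 2.1 Unitriangular groups

Let $n\ge2$, let $U=\mathrm{UT}(n,\mathbb Z)$, and let $\mathfrak u$ be the Lie algebra of strictly upper triangular rational matrices. The *weight* of position $(a,b)$ is $b-a$. Number the $\nu=n(n-1)/2$ positions above the diagonal so that their weights satisfy $w_1\le\dots\le w_\nu$. Write $x[j]$ for the entry of $x$ in position $j$.

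The *pivot* of $x$ is the least $j$ with $x[j]\ne0$, and this entry is the *leading entry*. Neither is changed by $\log$, $\exp$ or unitriangular conjugation. The pivots of a subgroup or subspace are those of its nontrivial elements.

Let $U_j\le U$ and $\mathfrak u_j\le\mathfrak u$ be defined by the vanishing of the first $j-1$ entries. These form central series. For $y\in\exp\mathfrak u_j$ we have
$$(xy)[i]=x[i]\quad(i<j),\qquad (xy)[j]=x[j]+y[j]. \tag{2}$$
For $x\in\exp\mathfrak u$ put $\|x\|=\max_j|x[j]|^{1/w_j}$ and $\operatorname{size}x=\log_2(1+\|x\|)$.

**Lemma 2.** *We have $\|xy\|\le\|x\|+\|y\|$. If $y\in\exp\mathfrak u_j$, $A\ge1$, and $a,b$ are rationals with $|a|\le A$ and $|b|\le A(1+|x[j]|)$, then*
$$\operatorname{size}(x^ay^b)\le\operatorname{size}x+\operatorname{size}y+\log_2 2A .$$

*Proof.* An entry of $xy$ of weight $w$ has absolute value at most $\sum_i\|x\|^i\|y\|^{w-i}\le(\|x\|+\|y\|)^w$.

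Next, $y^b=\sum_i\binom bi(y-1)^i$ and $|\binom bi|\le\max(1,|b|)^i$. An entry of weight $w$ is a sum over at most $2^w$ increasing paths, each with at most $w/w_j$ steps. Hence $\|y^b\|\le2\max(1,|b|)^{1/w_j}\|y\|\le 2A(1+\|x\|)\|y\|$. Likewise $\|x^a\|\le2A\|x\|$. Therefore $1+\|x^ay^b\|\le2A(1+\|x\|)(1+\|y\|)$. ∎

We use the following facts on the Baker–Campbell–Hausdorff (BCH) formula [MKS66, Ch. 5]. Let $g$ be a group word in exponentials of noncommuting variables. The degree $l$ part $Z_l$ of $\log g$ is a Lie polynomial. By the Dynkin–Specht–Wever theorem, replacing each monomial $Y_1\cdots Y_l$ by $[Y_1,[Y_2,\dots,Y_l]]$ turns $Z_l$ into $lZ_l$. The degree $l$ part of each power of $g-1$ has denominator dividing $l!$, so $(l!)^3Z_l$ is an integer combination of brackets.

### 2.2 Small numbers and fast algorithms

Let $M\ge2$ bound the bit length of the input entries.

- An integer is *small* if it has $n^{O(1)}M$ bits. Rationals and matrices are small if their numerators and denominators are. A subspace is small if it has a small basis.
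- A rational unitriangular matrix is *bounded* if its size is $n^{O(1)}M$, whatever its denominators. A bounded integer matrix is small.
- An algorithm is *fast* if it performs $n^{O(1)}$ operations on small integers. The operations are ring operations, comparison, division with remainder and extended gcd.

Each operation takes quasilinear time and linear space. Rational linear algebra on small matrices of dimension $n^{O(1)}$ is fast [GG13].

In each statement below, the exponent of $n$ in the conclusion depends only on the exponents in the hypotheses. Statements can thus be composed a constant number of times. For longer loops we prove either additive growth of bit lengths or a bound independent of the iteration.

### 2.3 Subgroups

For $H\le U$, the rational span $\mathfrak h$ of $\log H$ is a Lie algebra, generated by the logarithms of any generating set of $H$. The group $\exp\mathfrak h$ consists of the elements of $\exp \mathfrak u$ having a positive power in $H$ [Seg83, Ch. 6]. So $H$ and $\mathfrak h$ have the same pivots, and $H\cap K$ has Lie algebra $\mathfrak h\cap\mathfrak k$. Matching Gothic letters will denote Lie algebras in this way.

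A sequence $(h_1,\dots,h_s)$ in $U$ is *echelon* if its pivots satisfy $\pi_1<\dots<\pi_s$ and its leading entries $d_i$ are positive. To *reduce* $x$ by it, replace $x$ by $xh_i^{-\lfloor x[\pi_i]/d_i\rfloor}$ for $i=1,\dots,s$. Afterwards $0\le x[\pi_i]<d_i$ for all $i$. By Lemma 2, reduction is fast on small data.

The sequence is *reduced* if each member is reduced by the later ones. The *full-form sequence* of $H$ is the unique reduced echelon sequence in $H$ in which each pivot of $H$ occurs with its least positive leading entry [Sim94]. Every $x\in H$ is uniquely a product $h_1^{\alpha_1}\cdots h_s^{\alpha_s}$, and reducing $x^{-1}$ finds the exponents.

By (2), the reduction of any $x\in U$ by the full-form sequence depends only on $xH$. Let $d$ be the leading entry at pivot $j$, with $d=0$ if $j$ is not a pivot. There is a homomorphism
$$\delta_j^H:U_jH\to\mathbb Z/d\mathbb Z,\qquad uh\mapsto u[j],$$
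with kernel $U_{j+1}H$. It is invariant under conjugation by $N_U(H)$. To evaluate it, reduce the argument and read entry $j$.

**Lemma 3.** *Let $\mathfrak h$ be a small subalgebra and let $g$ be bounded. If $x\in g\exp\mathfrak h$ has small entries at the pivots of $\mathfrak h$, then $x$ is bounded.*

*Proof.* Take a small echelon basis $X_i$ of $\mathfrak h$ with pivots $\pi_i$ and leading entries $1$. Successively replace $g$ by $g(\exp X_i)^{x[\pi_i]-g[\pi_i]}$. By Lemma 2 the sizes grow additively, so the result is bounded. It lies in the same coset as $x$ and agrees with $x$ at every pivot. By (2) it equals $x$. ∎

Let $U(q)$ be the kernel of reduction modulo $q$. Call $q\ge 1$ a *level* of $H$ if $U(q)\cap\exp\mathfrak h\subseteq H$. Call $H$ *small* if its full-form sequence is small.

**Lemma 4.** *A subgroup $H$ is small if and only if $\mathfrak h$ is small and $H$ has a small level.*

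*Proof.* Suppose $H$ is small. Then the $\log h_i$ form a small basis of $\mathfrak h$. The group $I=U\cap\exp\mathfrak h$ has the same pivots as $H$. So $[I:H]$ is the product of the ratios of their leading entries, and it divides $D=\prod d_i$. As $H$ is subnormal in $I$, every $D$-th power in $I$ lies in $H$.

Put $q=D(n!)^2$. For $x\in U(q)\cap\exp\mathfrak h$, the entries of $(\log x)/D$ are multiples of $n!$. Thus $x^{1/D}\in I$ and $x\in H$.

Conversely, let $q$ be a small level and $X_i$ a small integral echelon basis of $\mathfrak h$. Then $\exp(n!\,qX_i)\in H$, so the $d_i$ are small. Apply Lemma 3 to each $h_i$. ∎

### 2.4 Fundamental algorithms

**Lemma 5.** *Given at most $\nu$ small generators of $H\le U$, there is a fast algorithm that finds an echelon sequence in $H$ having all the pivots of $H$.*

*Proof. Algorithm.* Compute the lower central series of $\mathfrak h$, choosing all bases among brackets of length less than $n$ in the logarithms of the generators. Select left-normed commutators $z_1,\dots,z_s$ in the generators, of lengths $u_1\le\dots\le u_s<n$, so that the logarithms of those of length $l$ give a basis of the $l$-th factor. Those of length $l$ can be chosen among commutators of the selected elements of lengths $l-1$ and $1$.

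Let $X$ run through a small echelon basis of $\mathfrak h$ with positive leading entries, and let $t$ be an indeterminate. Start with $x=\exp(tX)$. For $i=1,\dots,s$, let $p_i(t)$ be the $i$-th coordinate of $\log x$ in the basis $(\log z_i)$, and replace $x$ by $z_i^{-p_i(t)}x$. This clears the coordinates in turn, so
$$\exp(tX)=z_1^{p_1(t)}\cdots z_s^{p_s(t)},\qquad p_i(0)=0.$$
If $e>0$ is a common denominator of the coefficients of the $p_i$, then every $p_i(e)$ is an integer. Output $\exp(eX)\in H$.

*Complexity.* The $z_i$ are small by Lemma 2, so the structure constants of the basis are small. Give coordinate $i$ weight $u_i$. By BCH, coordinate $i$ of $\log(xy)$ is a polynomial of weighted degree at most $u_i$ in the coordinates of $\log x$ and $\log y$. Its coefficients have a small common denominator $q$, and their absolute values sum to at most a small integer $C$.

Suppose that, for every $i$, coordinate $i$ of $\log x$ has degree at most $u_i$ in $t$, denominator dividing $D^{u_i}$, and sum of absolute coefficients at most $R^{u_i}$. After one step the same holds with $qD$ and $CR$. Bit lengths therefore grow additively. ∎

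**Lemma 6 (Full-form Sequence).** *Let $Y$ and $Z$ be lists of small elements of $U$, with $|Y|\le k$ and $|Z|\le\nu$. The least subgroup $H$ containing $Y$ and normalized by $Z$ is small. Its full-form sequence can be found in two passes over $Y$, using $(k+1)n^{O(1)}$ operations and storing $n^{O(1)}$ small integers.*

*Proof. Algorithm.* Select elements of $Y$ whose logarithms form a basis of the span of $\log Y$. Adjoin conjugates of selected elements by members of $Z$ as long as this enlarges the span. This gives at most $\nu$ elements, which are small by Lemma 2. Their logarithms span a $Z$-invariant space, and so generate $\mathfrak h$. Apply Lemma 5 and reduce. We obtain a reduced echelon sequence $(h_i)$ in $H$ with all the pivots of $H$.

To *insert* $x\in H$, do the following for $i=1,\dots,s$. Write $g=\gcd(x[\pi_i],d_i)=a\,x[\pi_i]+b\,d_i$, taking $(a,b)=(0,1)$ if $g=d_i$. Replace
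$$(h_i,\ x)\quad\text{by}\quad\bigl(x^ah_i^b,\ x^{d_i/g}h_i^{-x[\pi_i]/g}\bigr).$$
The exponent matrix is unimodular. So the new pair generates $\langle h_i,x\rangle$ modulo its derived subgroup, and hence generates it. At the end $x=1$. Finally reduce $h_{s-1},\dots,h_1$ in turn by the later members.

Insert all of $Y$. Then perform $\nu$ rounds. In each round, list the commutators $[h_i,h_l]$ and $[h_i,z]$, $z\in Z$, and insert them.

We claim that after round $j$ the leading entries at all pivots $\le j$ are least possible. Assume this for pivots $<j$, and suppose $j=\pi_p$. Let $C=\langle h_p\rangle U_{j+1}$, with $h_p$ taken at the end of round $j$. This subgroup is normal in $U$.

Throughout the round, $h_p,\dots,h_s$ lie in $C$, and $h_1,\dots,h_{p-1}$ do not change modulo $C$. Each inserted element is, modulo $C$, a product of powers of those $h_i$, $i<p$, whose pivots are at least its own. Hence the groups $G_i=\langle h_i,\dots,h_{p-1}\rangle C$ satisfy $G_{i+1}\trianglelefteq G_i$, and $Z$ normalizes $G_1$. Here we use that $A^x\le A$ implies $A^x=A$ in $U$, by the maximal condition.

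Since $Y\subseteq G_1$, we get $H\le G_1$. So every element of $H$ is congruent modulo $C$ to some $h_1^{\alpha_1}\cdots h_{p-1}^{\alpha_{p-1}}$. For an element of $H\cap U_j$, all the $\alpha_i$ vanish. Thus $H\cap U_j\le C$, proving the claim.

*Complexity.* We may take $|a|\le d_i$ and $|b|\le1+|x[\pi_i]|$, so a single insertion is fast by Lemma 2. After every insertion, the sequence is reduced and its leading entries divide the initial ones. Lemma 3 bounds it independently of the number of insertions. ∎

**Lemma 7 (Kernel).** *Let $S$ be small, with full-form sequence $(s_i)$. Let $\psi:S\to\mathbb Z/d\mathbb Z$ be a homomorphism, with $d\ge0$ and the $\psi(s_i)$ small. There is a fast algorithm that finds the full-form sequence of $\ker\psi$ and an element $t\in S$ such that $\psi(t)$ generates $\psi(S)$.*

*Proof.* Iterated extended gcd gives $t=\prod s_i^{\alpha_i}$ and integers $\beta_i$ with $\psi(s_i)=\beta_i\psi(t)$, all small. Let $o$ be the order of $\psi(t)$, or $0$ if that is infinite. The kernel is the normal closure in $S$ of $t^o$ and the $s_it^{-\beta_i}$. Apply **Full-form Sequence**. ∎

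### 2.5 Presentations

A *nilpotent presentation* has generators $a_1,\dots,a_m$ and, for all $i<j$, a relation
$$a_i^{-1}a_ja_i=r_{ij},\qquad r_{ij}=a_j\,a_{j+1}^{\alpha_{ij,j+1}}\cdots a_m^{\alpha_{ijm}}.$$
It may also contain the usual power relations and relations for inverses. We do not require consistency. The group has class at most $m$.

**Lemma 8.** *Let $G=\langle X\mid R\rangle$ have class at most a given integer $c$, and let $F$ be free on $X$. In each case below, one can compute a homomorphism $\rho:F\to\mathrm{UT}(n,\mathbb Z)$ whose kernel maps trivially to $G$. Then $G\cong P/N$, where $P=\rho(F)$ and $N$ is the normal closure of $\rho(R)$ in $P$.*

*(a) The presentation is arbitrary and $|X|=r$. Here $n\le(r+1)^c$, and the generators have entries $0$ and $1$.*

*(b) The presentation is nilpotent, with $m\ge c$ generators and $M$-bit exponents, and $G$ has no element of prime order at most $c$. Here $n=(m+1)(c+1)$, and the computation is fast.*

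*Proof.* (a) Let the generators act as $1+X_i$ on the free associative ring truncated above degree $c$. By Magnus's theorem [MKS66, Ch. 5], the kernel is $\gamma_{c+1}(F)$.

(b) Put $\Bbbk=\mathbb Z[1/c!]$. By the Lazard correspondence [Khu98, Ch. 10], a group of class at most $c$ without such torsion embeds in a Lie $\Bbbk$-algebra $\mathfrak g$ of class at most $c$, taken with the BCH product. Write $\log$ for this embedding and put $x_i=\log a_i$. Define a linear map $p:\Bbbk^m\to\mathfrak g$ by $e_i\mapsto x_i$.

*Algorithm.* By downward induction we construct vectors $\gamma_{jl}$, in the span of the $e_b$ with $b>\max(j,l)$, such that $p(\gamma_{jl})=[x_j,x_l]$. They need not satisfy the Jacobi identity.

Suppose they are known for $j,l>i$. On the free $\Bbbk[t]/(t^{c+1})$-module with basis $e_0,e_{i+1},\dots,e_m$, define for $j>i$
$$B_je_0=te_j,\qquad B_je_l=t\gamma_{jl},\qquad\rho(a_j)=\exp B_j .$$
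For a word $w$ in $a_{i+1},\dots,a_m$, write $(\log\rho(w))e_0=\sum_{l=1}^c t^lv_l$, and put $\lambda(w)=\sum v_l/l$. A monomial in the $B_j$, applied to $e_0$, lifts the corresponding right-normed bracket of the $x_j$. The Dynkin–Specht–Wever theorem therefore gives
$$p(\lambda(w))=\log w. \tag{3}$$

Define $Ae_j=\lambda(r_{ij})$ for $j>i$. Then $A-1$ strictly raises indices, and $pA=\exp(-\operatorname{ad}x_i)\,p$. So we may take
$$\gamma_{ij}=-\gamma_{ji}=\sum_{l=1}^c\frac{(1-A)^le_j}{l},\qquad\gamma_{ii}=0 .$$

At $i=0$ we have $\rho$ on all of $F$, and by (3) its kernel maps trivially to $G$. It is unitriangular when the basis is ordered by decreasing degree in $t$. Conjugation by a diagonal matrix of powers of a common denominator makes it integral.

*Complexity.* Suppose the $e_b$-coordinate of every known $\gamma_{jl}$ has denominator dividing $D^{b-l}$ and absolute value at most $C^{b-l}$.

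Only generators of index at least $j$ occur in $r_{ij}$. So the $e_b$-coordinate of $Ae_j$ is a linear combination of products of known coordinates, taken along increasing paths within $\{j,\dots,b\}$. Each product has denominator dividing $D^{b-j}$ and absolute value at most $C^{b-j}$. The coefficients have common denominator $(c!)^3$, and their absolute values sum to at most $2^{m^{O(1)}M}$. The same path estimate applies to the powers of $1-A$.

Thus one step multiplies $D$ and $C$ by small integers independent of the step. All $m$ steps together are fast. ∎

## 3 Algorithmic problems

The input consists of generators of $P\le U$, normal generators of $N$, and elements of $P$ representing the given elements and subgroup generators of $G=P/N$. There are $k$ matrices in all.

Each algorithm begins by applying **Full-form Sequence** to $P$, to $N$, and to the full preimages of the given subgroups. This respects (1) and produces small subgroups. We denote the preimages again by $H$ and $K$. Conjugacy, normalizers, intersections and isolators correspond under $P\to G$, so it remains to give fast algorithms in $P$. They share the following loop.

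**Lemma 9 (Refinement).** *Let $S_1\ge\dots\ge S_l$ be subgroups of $U$, with $l\le n^{O(1)}$. Let $S_1=C_1\supseteq\dots\supseteq C_l$, where each $C_i$ is empty or a left coset of $S_i$. Assume the following, with constants independent of $i$.*

*(i) $S_i$ is small.*

*(ii) If $g\in C_i$, then $g\exp\mathfrak s_i$ contains a bounded element.*

*(iii) For $i<l$ there are a small $d\ge0$, a homomorphism $\psi:S_i\to\mathbb Z/d\mathbb Z$ with kernel $S_{i+1}$, and a map $\varphi:C_i\to\mathbb Z/d\mathbb Z$ with zero set $C_{i+1}$. They satisfy $\varphi(gs)=\varphi(g)+\psi(s)$ and have fast algorithms on small arguments.*

*Then, given the full-form sequence of $S_1$, a fast algorithm finds that of $S_l$, and finds an element of $C_l$ or reports that $C_l$ is empty.*

*Proof. Algorithm.* Start with $g=1$. At stage $i$, use **Kernel** to find $S_{i+1}$ and $t$. Solve $\varphi(g)+\alpha\psi(t)=0$. If there is no solution, then $C_{i+1}$ is empty, and we continue with the subgroups alone. Otherwise replace $g$ by the reduction of $gt^\alpha$ by the full-form sequence of $S_{i+1}$.

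*Complexity.* Each stage is fast on small data. The sequences are uniformly small by (i). The reduced element $g\in C_i$ has small entries at the pivots of $S_i$, so it is uniformly small by (ii) and Lemma 3. ∎

### 3.1 The size of a transporting element

The next theorem supplies condition (ii). It is used only in the analysis: its auxiliary polynomials are never computed.

**Theorem 10.** *Let $\mathfrak s\le\mathfrak u$ be a small subalgebra. Let $v,v'\in\mathbb Q^n$ be small vectors with $v'\in(\exp\mathfrak s)v$. Then $sv=v'$ for some bounded $s\in\exp\mathfrak s$.*

We use three standard facts.

- **Siegel's lemma** [BG06, §2.9]. A homogeneous linear system of rank $a$ in $b>a$ unknowns, with integer coefficients of absolute value at most $A$, has a nonzero integer solution with entries at most $(bA)^{a/(b-a)}$ in absolute value.
- **Mahler measure** [BG06, §1.6]. Let $\mathcal M(\phi)$ be the geometric mean of $|\phi|$ on the unit torus. It is multiplicative on polynomials, and is at least $1$ on nonzero integer polynomials. Moreover $|\phi(0)|\le\mathcal M(\phi)\le|\phi|_1$, where $|\phi|_1$ is the sum of the absolute values of the coefficients.
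- **Hilbert asymptotics** [Laz04, §1.1]. Let $V$ be an irreducible projective variety of dimension $d$ and degree $\Delta$. The degree $m$ part of its coordinate ring has dimension $(1+o(1))\Delta m^d/d!$. So does the space of sections of $\mathcal O(m)$ on its normalization.

*Proof.* Scale $v$ and $v'$ to be integral.

*Step 1: two parametrizations of the orbit.* Let $\Pi$ be the set of pivots of $\mathfrak s_v=\{X\in\mathfrak s:Xv=0\}$. Let $(Z_j)_{j\in\Pi}$ be its reduced echelon basis, with leading entries $1$. The elements of $\mathfrak s$ vanishing at $\Pi$ form a complement to $\mathfrak s_v$. Choose a small basis $X_1,\dots,X_d$ of this complement with entries in $n!\,\mathbb Z$. We may assume $1\le d\le n$. Put
$$E(y)=\exp\Bigl(\sum y_iX_i\Bigr),\qquad f(y)=E(y)v,\qquad f'(y)=E(y)v'.$$
The coordinates $f_a,f'_a$ lie in $\mathbb Z[y]$, and $|f_a|_1,|f'_a|_1\le B$ for a small integer $B\ge2$.

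Over any field of characteristic zero, each left coset of the stabilizer $\exp\mathfrak s_v$ contains exactly one $E(y)$. Indeed, right multiplication by $\exp(tZ_j)$ adds $t$ to entry $j$ of the logarithm and fixes the earlier entries. So the entries at $\Pi$ can be cleared successively, in a unique way, by polynomial operations.

Thus $f$ is a bijection from $\mathbb C^d$ onto the complex orbit $O$. The stabilizer of $v'$ is conjugate to that of $v$ and has the same pivots, so $f'$ is also a bijection onto $O$. Fix $s_0\in\exp\mathfrak s$ with $s_0v=v'$. Applying the clearing procedure to $E(y)s_0$ gives $f'=f\circ T$ for a polynomial map $T$ over $\mathbb Q$. Since $E(T(0))v=v'$, it suffices to prove
$$|T_i(0)|\le B^{12nd^2}\qquad(1\le i\le d). \tag{4}$$

*Step 2: pole orders.* Let $V$ be the closure of $O$ in $\mathbb P^n$. As $f$ is injective, the function field of $V$ is $\mathbb C(y)$. Fix a prime divisor on the normalization of $V$, with valuation $\operatorname{ord}$. The hyperplane at infinity has multiplicity $\mu=\max(0,-\min_a\operatorname{ord}f_a)$ along it. We claim
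$$\operatorname{ord}y_i\ge-nd\mu. \tag{5}$$

The completed field is $\kappa((t))$ for a field $\kappa$ of characteristic zero. Extend scalars to it, and let $\theta=t\,\frac{d}{dt}$. This derivation never lowers $\operatorname{ord}$, and it preserves negative orders.

Consider the linear map $A_f:X\mapsto Xf$ on $\mathfrak s$, written in an echelon basis of $\mathfrak s$. Its entries have order at least $-\mu$. With $E=E(y)$ and $A_v:X\mapsto Xv$, we have
$$A_f=E\circ A_v\circ\operatorname{Ad}(E)^{-1}.$$
So $A_f$ has rank $d$.

The matrix $\Lambda^dA_v$ has rank one, so it is a rational column times a rational row. Both $\Lambda^dE$ and $\Lambda^d\operatorname{Ad}(E)^{-1}$ are triangular with unit diagonal. They therefore leave an extreme nonzero coordinate of the column, and one of the row, unchanged. Hence some $d\times d$ minor of $A_f$ is a nonzero rational number.

The vector $\theta f=(\theta E)E^{-1}f$ lies in the image of $A_f$. By Cramer's rule, $\theta f=\xi f$ for some $\xi\in\mathfrak s\otimes\kappa((t))$ whose entries have order at least $-d\mu$. Put $Y=\log E$. Then
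$$\zeta:=E^{-1}\theta E-E^{-1}\xi E=\theta Y-\xi+(\text{products of at least two of }Y,\theta Y,\xi)$$
lies in $\mathfrak s_v\otimes\kappa((t))$.

We show by induction on $j$ that $Y[j]$ and $\zeta[j]$ have order at least $-w_jd\mu$. Entry $j$ of each product above is a sum of products of earlier entries whose weights add up to $w_j$. So $\zeta[j]-\theta Y[j]$ satisfies the required bound.

- If $j\in\Pi$, then $Y[j]=0$, and the bound follows for $\zeta[j]$.
- If $j\notin\Pi$, then $\zeta[j]$ is a rational linear combination of earlier entries of $\zeta$. The bound holds for $\zeta[j]$, hence for $\theta Y[j]$, and hence for $Y[j]$.

Each $y_i$ is a rational linear combination of entries of $Y$, which proves (5).

*Step 3: an auxiliary identity.* Let $W_m$ be the span of the monomials of degree at most $m$ in $f_1,\dots,f_n$. Let $\widetilde W_m$ be the space of rational functions with order at least $-m\mu$ at every prime divisor. Both have dimension $(1+o(1))\Delta m^d/d!$. By (5), $y_i\in\widetilde W_{nd}$.

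Take a large integer $j$, and put $m=4nd^2j$ and $r=\dim W_m$. Then
$$W_m+y_i^jW_m\subseteq\widetilde W_{m(1+1/(4d))}.$$
Since $(1+1/(4d))^d<4/3$, the left side has dimension at most $4r/3$ once $j$ is large.

Choose $r$ monomials in the $f_a$ forming a basis of $W_m$. We seek integer combinations $Q,R$ of these monomials with
$$y_i^j\,Q(f(y))=R(f(y)).$$
This is a linear system in $2r$ unknowns, of rank at most $4r/3$, with integer coefficients at most $B^m$ in absolute value. Siegel's lemma gives a nonzero solution with entries at most $(2rB^m)^2$ in absolute value. Since the monomials are independent, $Q(f)\ne0$.

Substituting $T(y)$ for $y$ gives $T_i^j\,Q(f')=R(f')$. The integer polynomial $Q(f')$ is nonzero because $f'$ maps onto $O$. Therefore
$$|T_i(0)|^j\le\mathcal M(T_i)^j\le\mathcal M(R(f'))\le(2rB^m)^3 .$$
Take $j$-th roots and let $j\to\infty$. As $r$ grows polynomially in $j$, we obtain (4). ∎

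**Corollary 11.** *Let $\mathfrak h,\mathfrak k$ be small subalgebras of $\mathfrak u$.*

*(a) A small element of $\exp\mathfrak h\cdot\exp\mathfrak k$ lies in $h\exp\mathfrak k$ for some bounded $h\in\exp\mathfrak h$.*

*(b) Let $W,W'$ be small subspaces of $\mathfrak u\oplus\mathfrak u$. If $\operatorname{Ad}(h)W=W'$ for some $h\in\exp\mathfrak h$, then this holds for a bounded $h\in\exp\mathfrak h$.*

*Proof.* (a) Consider the operators $x\mapsto Xx-xY$ on $n\times n$ matrices, with $X\in\mathfrak h$ and $Y\in\mathfrak k$. They are strictly triangular when the matrix units are ordered by weight. Apply Theorem 10 to the orbit of the identity matrix. The entries of $X$ occur among those of the operator, so $h=\exp X$ is bounded.

(b) Order the basis of $\mathfrak u\oplus\mathfrak u$ so that $\operatorname{Ad}$ is unitriangular. The condition $aW\subseteq W'$ on a unitriangular matrix $a$ is a solvable linear system, so it has a small solution. The unitriangular stabilizer $\Sigma$ of $W$ has a small Lie algebra, and $a\in\exp(\operatorname{ad}\mathfrak h)\Sigma$. By (a), a bounded element of $\exp(\operatorname{ad}\mathfrak h)$ maps $W$ to $W'$. Lift its logarithm by a small linear section of $\mathfrak h\to\operatorname{ad}\mathfrak h$. ∎

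### 3.2 Subgroup conjugacy and normalizers

**Theorem 12.** *Given $G=P/N$ and subgroups $H,K$ of $G$, one can decide whether $H^g=K$ for some $g\in G$, find such a $g$ if it exists, and compute generators of $N_G(K)$. The algorithm is deterministic and satisfies (1).*

*Proof. Algorithm.* Let $(h_i)$ and $(h_i')$ be the full-form sequences of the preimages $H$ and $K$. If their pivots or leading entries differ, the subgroups are not conjugate. In that case we put $H=K$ and continue, to obtain the normalizer.

Put $H_i=H\cap U_{\pi_i}$ and $K_i=K\cap U_{\pi_i}$, with $H_{s+1}=K_{s+1}=1$. For $i=s,\dots,1$ and $j=\pi_i+1,\dots,\nu+1$, define
$$C_{ij}=\{g\in P:\ H_{i+1}^g=K_{i+1},\ (H_iU_j)^g=K_iU_j\},$$
$$S_{ij}=N_P(K_{i+1})\cap N_P(K_iU_j).$$
Each $C_{ij}$ is empty or a left coset of $S_{ij}$. We have $C_{s,\pi_s+1}=P$ and $C_{i,\pi_i+1}=C_{i+1,\nu+1}$, and likewise for $S$. So these sets form one descending chain. It ends with the set of all conjugators, and the corresponding group is $N_P(K)$. We apply **Refinement**, checking (iii) first.

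For every $g$, the element $h_i'^{-1}h_i^g$ lies in $U_{\pi_i+1}$. Given the first condition defining $C_{ij}$, the second is therefore equivalent to $h_i'^{-1}h_i^g\in K_{i+1}U_j$. With $\delta=\delta_j^{K_{i+1}}$, put
$$\varphi(g)=\delta(h_i'^{-1}h_i^g),\qquad\psi(x)=\delta(h_i'^{-1}h_i'^{\,x}).$$
We have
$$h_i'^{-1}h_i^{gx}=(h_i'^{-1}h_i'^{\,x})\,(h_i'^{-1}h_i^g)^x,$$
and $\delta$ is invariant under $S_{ij}$. Thus $\varphi(gx)=\varphi(g)+\psi(x)$. The case $H=K$ shows that $\psi$ is a homomorphism. The zero sets are $C_{i,j+1}$ and $S_{i,j+1}$.

*Complexity.* The groups $P$, $H_{i+1}$, $K_{i+1}$, $H_iU_j$ and $K_iU_j$ are uniformly small by Lemma 6. Let $\mathfrak t$ be the common normalizer in $\mathfrak p$ of $\mathfrak k_{i+1}$ and $\mathfrak k_i+\mathfrak u_j$. It is defined by one small linear system, and $S_{ij}\subseteq\exp\mathfrak t$.

Let $q$ be a small common level of $P$, $K_{i+1}$ and $K_iU_j$, and let $x\in U(q)\cap\exp\mathfrak t$. Then $x\in P$. If $A$ is $K_{i+1}$ or $K_iU_j$ and $a\in A$, then $[a,x^{\pm1}]\in U(q)\cap\exp\mathfrak a\subseteq A$. So $x\in S_{ij}$. Hence $S_{ij}$ has Lie algebra $\mathfrak t$ and level $q$, and Lemma 4 gives (i).

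If $g\in C_{ij}$, then $\operatorname{Ad}(g)$ maps $\mathfrak k_{i+1}\oplus(\mathfrak k_i+\mathfrak u_j)$ onto $\mathfrak h_{i+1}\oplus(\mathfrak h_i+\mathfrak u_j)$. By Corollary 11(b), so does a bounded $g'\in\exp\mathfrak p$. Then $g'\in g\exp\mathfrak t$, which is (ii). ∎

### 3.3 Coset intersection

**Theorem 13.** *Given $G=P/N$, subgroups $H,K$ and elements $g_1,g_2$ of $G$, one can compute generators of $H\cap K$, and find an element of $g_1H\cap g_2K$ or report that there is none. The algorithm is deterministic and satisfies (1).*

*Proof. Algorithm.* Put $a=g_2^{-1}g_1$. For $j=1,\dots,\nu+1$ let
$$C_j=\{h\in H:ah\in KU_j\},\qquad S_j=H\cap KU_j .$$
Then $g_1H\cap g_2K=g_1C_{\nu+1}$. Apply **Refinement** with $\varphi(h)=\delta_j^K(ah)$ and $\psi=\delta_j^K|_{S_j}$.

*Complexity.* The Lie algebra of $S_j$ is $\mathfrak h\cap(\mathfrak k+\mathfrak u_j)$. A common level of $H$ and $KU_j$ is a level of $S_j$. This gives (i).

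If $h\in C_j$, then $a^{-1}\in h\exp(\mathfrak k+\mathfrak u_j)$. By Corollary 11(a), the same holds for a bounded $h'\in\exp\mathfrak h$. Then $h^{-1}h'\in\exp\mathfrak s_j$, which gives (ii). ∎

**Corollary 14.** *Given tuples $(a_1,\dots,a_l)$ and $(b_1,\dots,b_l)$ in $G=P/N$, one can find $g$ with $a_i^g=b_i$ for all $i$, or report that there is none, and compute $C_G(b_1,\dots,b_l)$. The bounds (1) hold with $n(l+1)$ in place of $n$.*

*Proof.* In $G^{l+1}$, intersect the diagonal with
$$\{(g,a_1^{-1}gb_1,\dots,a_l^{-1}gb_l):g\in G\}.$$
This set is a left coset of the subgroup $\{(g,g^{b_1},\dots,g^{b_l}):g\in G\}$. ∎

### 3.4 Isolator and torsion subgroup

The *isolator* $\mathrm{Is}_G(H)$ consists of the elements of $G$ having a positive power in $H$.

**Theorem 15.** *Given $G=P/N$ and $H\le G$, generators of $\mathrm{Is}_G(H)$ can be computed deterministically within the bounds (1).*

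*Proof. Algorithm.* The preimage of the isolator is $P\cap\exp\mathfrak h$. This is the last term of the chain $S_j=P\cap\exp(\mathfrak h+\mathfrak u_j)$.

The derived algebra of $\mathfrak h+\mathfrak u_j$ lies in $\mathfrak h+\mathfrak u_{j+1}$. So $\log$ induces a homomorphism
$$S_j\to(\mathfrak h+\mathfrak u_j)/(\mathfrak h+\mathfrak u_{j+1})$$
with kernel $S_{j+1}$. The target is $0$ or $\mathbb Q$. Clearing the denominators of the values on the full-form sequence gives a homomorphism $\psi:S_j\to\mathbb Z$. Apply **Refinement** with $C_j=S_j$ and $\varphi=\psi$.

*Complexity.* The group $S_j$ has Lie algebra $\mathfrak p\cap(\mathfrak h+\mathfrak u_j)$, and every level of $P$ is a level of $S_j$. This gives (i). The identity element satisfies (ii). ∎

**Theorem 16.** *Given $G=P/N$, one can compute generators, a presentation and the order of the torsion subgroup of $G$, deterministically within the bounds (1).*

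*Proof.* The torsion subgroup is $I/N$, where $I=\mathrm{Is}_P(N)$ is given by Theorem 15. Its order is the product of the ratios of corresponding leading entries in the full-form sequences of $N$ and $I$.

Let $(t_i)$ be the sequence of $I$. Writing the conjugates $t_j^{t_i^{\pm1}}$, $i<j$, as ordered products gives a polycyclic presentation of $I$. Add the members of the sequence of $N$, written in the same way, as relators. ∎

### 3.5 Presentations and conjugator length

Here Mal'cev coordinates are exponent vectors with respect to the basic commutators in case (a) of Lemma 8, and to $a_1,\dots,a_m$ in case (b). Relators count among the input words. In case (b), compressed defining relations are given by $M$-bit exponents.

**Corollary 17.** *Let $G$ be given as in Lemma 8. Put $n=(r+1)^c$ in case (a) and $n=(m+1)^2$ in case (b). The five problems can be solved deterministically in*

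- *time $n^{O(1)}\widetilde O(L)$ and space $n^{O(1)}\log L$, for plain words of total length $L$;*
- *time $k\,n^{O(1)}\widetilde O(M)$, for $k$ words given by $M$-bit Mal'cev coordinates;*
- *time $k\,n^{O(1)}\widetilde O(M^2)$, for $k$ straight-line programs of size at most $M$.*

*Output elements are straight-line programs over the given generators.*

*Proof.* Apply Lemma 8 and evaluate the words as matrices.

By Lemma 2, a plain word has entries of $n^{O(1)}\log L$ bits. Its matrix can be recomputed on each pass of **Full-form Sequence**. A coordinate vector is evaluated with $n^{O(1)}$ operations, using $x^\alpha=\sum_i\binom\alpha i(x-1)^i$. A straight-line program takes $M$ matrix multiplications with entries of $n^{O(1)}M$ bits. Now apply Theorems 12, 13, 15 and 16.

Lemmas 5 and 6 build the full-form sequence of $P$ from its generators by $n^{O(1)}$ products and small powers. Each output is an ordered product of small powers of that sequence. Repeated squaring turns these expressions into straight-line programs. ∎

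Let $\mathrm{CL}_G(L)$ be the least number such that any two conjugate elements of word length at most $L$ have a conjugator of at most that length.

**Corollary 18.** *There is an absolute constant $C$ such that every finitely generated nilpotent group $G$ of Hirsch length $h$ satisfies*
$$\mathrm{CL}_G(L)=O_G\bigl(L^{(h+1)^C}\bigr).$$

*Proof.* Deré and Vandermeersch [DV26, §2.1] show that $G$ and its quotient by the torsion subgroup have equivalent conjugator length functions. So we may assume that $G$ is torsion-free and nontrivial. It then has a nilpotent presentation on $h$ generators, and Lemma 8(b) gives $G=P/N$ with $n\le(h+1)^2$.

Elements of length at most $L$ have $M=n\log_2L+O_G(1)$. By Corollary 14 there is a small conjugator. Its exponents in the fixed full-form sequence of $P$ have $n^{O(1)}M$ bits, so its word length is $O_G(L^{n^{O(1)}})$. ∎

The exponent cannot be sublinear in $h$. A torsion-free group of class $c\ge2$ has conjugator length growing at least like $L^c$ [DV26], and filiform groups have $c=h-1$.
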